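\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ptwo}{\mathcal{P}_2}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{Long-time Behaviour of Wasserstein Gradient Flows of Thin-film Type: Hidden Convexity and the Critical Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The equations $\partial_tu=\partial_x(u\,\partial_x(-\partial_x^2)^su)$ on the line are the Wasserstein gradient flows of the $\dot H^s$ energies. For $0<s\le1$ we prove that these energies satisfy the tangent inequality of a convex functional along a non-optimal transport plan built from level sets. This gives the sharp entropy--dissipation inequality for even, uniformly convex potentials with bounded second derivative, and convergence to the Barenblatt profile at the optimal rate. For every $s>1$ we construct self-similar gradient flows with a different profile. The classical thin-film equation, $s=1$, is therefore the last member of the family for which the Barenblatt profile attracts every solution.

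\medskip\noindent{\bf Keywords:} Wasserstein gradient flows; displacement convexity; minimizing movement; thin-film equation; higher order and fractional equations; self-similar solutions.
\end{abstract}

AMS subject classification: 35B40, 35K65, 35R11, 35C06, 49Q22.

\section{Introduction}

This paper determines for which $s>0$ the explicit self-similar solution of
\begin{equation}\label{eq:free}
\partial_tu=\partial_x\big(u\,\partial_xLu\big),\qquad L=(-\partial_x^2)^s,\qquad u\ge0,\quad x\in\R,
\end{equation}
describes the long-time behaviour of all solutions. We first recall what is known and then list the results.

\subsection{Historical background}

Equation (\ref{eq:free}) is the Wasserstein gradient flow of $E_s(u)=\frac12\int uLu$. For $s=1$ it is the thin-film equation. For $s=\frac12$ it is the linear-mobility version of a model of hydraulic fractures \cite{IM}. For an integer $s=k$ it is the equation $\partial_tu=(-1)^k\partial_x(u\,\partial_x^{2k+1}u)$. For every $s$ it has the self-similar solution $\ell^{-1}U(x/\ell)$, where
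\begin{equation}\label{eq:U}
U(x)=\frac{(R^2-x^2)_+^{1+s}}{\Gamma(2s+3)},\qquad \ell(t)=\big(1+(3+2s)t\big)^{\frac1{3+2s}},
\end{equation}
and $R$ is fixed by $\int U=1$; see \cite{SH,SV}. We call $U$ the \emph{Barenblatt profile}.

For the porous medium equation, $s=0$, the optimal rate of convergence to $U$ follows from McCann's displacement convexity \cite{McCann,Otto}. The same tool works on the line for equations of order less than two \cite{CHSV}. Energies containing derivatives are rarely displacement convex, the examples of Carrillo and Slep\v{c}ev \cite{CS} being an exception. Kamalinejad \cite{K} showed on the circle that $E_1$ is not $\lambda$-convex for any $\lambda$. He introduced a restricted form of convexity, which gives short-time well-posedness of positive periodic solutions for every integer $s$. It gives no information at contact points or for large times.

For $s=1$ the optimal rate was obtained by Carrillo and Toscani \cite{CT} and, in all dimensions, by Matthes, McCann and Savar\'e \cite{MMS}. These proofs use an algebraic relation between the thin-film and porous medium equations, which is special to $s=1$ and to a quadratic potential. For $0<s<1$, Segatti and V\'azquez \cite{SV} constructed weak solutions and proved convergence to $U$ under additional assumptions. Delgadino and Vaughan \cite{DV} later proved symmetry and uniqueness of the stationary profiles by continuous symmetrization. Both papers treat all dimensions. Lisini \cite{L} constructed solutions for every $s>0$ by minimizing movements. To our knowledge no rate of convergence was known for any $0<s<1$, and for $s>1$ it was not known whether $U$ attracts all solutions.

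\subsection{Summary of the results and outline of the paper}

Let $\E(u)=E_s(u)+\int Vu$. Its gradient flow is
\begin{equation}\label{eq:conf}
\partial_tu=\partial_x\big(u\,\partial_x(Lu+V)\big),
\end{equation}
and its dissipation is formally $\D(u)=\int u\,|\partial_x(Lu+V)|^2$. For $V=x^2/2$, equation (\ref{eq:conf}) is (\ref{eq:free}) in self-similar variables. We prove the following.

\begin{itemize}
\item For $0<s\le1$, the energy lies above its tangent along a suitable transport plan from an \emph{arbitrary} density of finite dissipation to a symmetric decreasing one (Theorem \ref{thm:tangent}).
\item If $0<s\le1$ and $V$ is even with $0<\lambda\le V''\le\Lambda$, then
\[
\D(u)\ge2\lambda\big(\E(u)-\min\E\big),
\]
and the flow converges with rate $e^{-2\lambda t}$ in energy (Theorems \ref{thm:PL} and \ref{thm:exp}). These are the constants that displacement convexity would give. For non-quadratic $V$ this appears to be new even for the thin-film equation.
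\item For $0<s\le1$, every minimizing movement of (\ref{eq:free}) with finite energy and second moment approaches the Barenblatt solution in $L^1$ at the optimal rate $t^{-1/(3+2s)}$ (Theorem \ref{thm:self}).
\item For every $s>1$, equation (\ref{eq:free}) has a self-similar gradient flow of unit mass whose profile is not $U$ (Theorem \ref{thm:fail}). For $1<s\le2$ there are infinitely many. For $s>2$, an open set of initial data stays away from $U$ forever.
\end{itemize}

Section 2 constructs the plan. We cut the region under the graph of $u$ into horizontal intervals and send each of them affinely onto a level interval of the target. The energy is a sum over pairs of intervals. Nested pairs are handled by the arithmetic--geometric mean inequality. Disjoint pairs have a favourable sign, because they attract each other when $s<1$. Moving level intervals towards the origin goes back to Brock's continuous Steiner symmetrization \cite{Brock}, used for stationary states in \cite{CHVY,DV}. Labelling the layers of a symmetric decreasing function by mass is borrowed from \cite{DYY,DV}. Here every interval is translated and dilated at once, and the resulting inequality is exact.

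Section 3 derives the convergence results. Section 4 treats $s>1$. For $1<s<2$ the attraction becomes a repulsion, and this is the source of the first counterexamples.

\section{A substitute for displacement convexity}

\subsection{Energy and dissipation}

Let $\Ptwo$ be the space of probability measures on $\R$ with finite second moment, with the distance $W_2$. We identify measures with their densities. Write $\langle f,g\rangle_s=\int fLg$ and $[f]_s^2=\langle f,f\rangle_s$. Then $E_s(u)=\frac12[u]_s^2$ for $u\in H^s$, and we set $E_s=+\infty$ otherwise. With $c_s=\Gamma(1+2s)\sin(\pi s)/\pi$,
\begin{equation}\label{eq:gag}
\langle f,g\rangle_s=\frac{c_s}2\iint\frac{(f(x)-f(y))(g(x)-g(y))}{|x-y|^{1+2s}}\,dx\,dy\qquad(0<s<1).
\end{equation}
For every $s>0$, if the supports of $f$ and $g$ are at positive distance, then
\begin{equation}\label{eq:disj}
\langle f,g\rangle_s=-c_s\iint\frac{f(x)g(y)}{|x-y|^{1+2s}}\,dx\,dy .
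\end{equation}
We use Nash's inequality $\|f\|_2\le C\|f\|_1^\theta[f]_s^{1-\theta}$, where $\theta\in(0,1)$. For $s>\frac12$ it also holds for $\|f\|_\infty$, with another $\theta$. Finally, by \cite{DKK},
\begin{equation}\label{eq:LU}
LU=c-\tfrac12x^2\quad\text{in }(-R,R),\qquad c=\frac{R^2}{2(1+2s)} .
\end{equation}

Throughout, $V\in C^2(\R)$ is bounded below and $|V''|\le\Lambda$. For $u\in\Ptwo\cap H^{1+s}$ and $\zeta\in C_c^\infty(\R)$, the derivative of $\E((\mathrm{id}+t\zeta)_\#u)$ at $t=0$ is
\[
\delta\E(u;\zeta)=-\langle(\zeta u)',u\rangle_s+\int V'\zeta u .
\]
The {\bf dissipation} is
\[
\D(u)=\sup\Big\{\delta\E(u;\zeta)^2:\ \zeta\in C_c^\infty(\R),\ \int\zeta^2u\le1\Big\},
\]
with $\D(u)=+\infty$ if $u\notin H^{1+s}$. The requirement $u\in H^{1+s}$ is the usual weak form of the zero contact angle condition. If $\D(u)<\infty$, there is a {\bf gradient} $\xi\in L^2(u\,dx)$ with
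\[
\delta\E(u;\zeta)=\int\xi\zeta u,\qquad \D(u)=\int\xi^2u .
\]
For $V=x^2/2$, formula (\ref{eq:LU}) gives $\D(U)=0$ for every $s>0$.

We also use the {\bf slope} $|\partial\E|(u)=\limsup_{w\to u}(\E(u)-\E(w))_+/W_2(u,w)$. It vanishes exactly when $0$ belongs to the Fr\'echet subdifferential, which is the notion used to define gradient flows in \cite{AGS,K}.

\begin{lemma}[Admissible test fields]\label{lem:test}
Let $0<s\le1$ and $\D(u)<\infty$, and put $\xi_0=\xi-V'$. Then
\begin{enumerate}
\item[(i)] $\int\xi_0\,j=-\int j'Lu$ for every $j\in H^1$ with $|j|\le Cu$;
\item[(ii)] $\int x\,\xi_0\,u=-(1+2s)E_s(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $s\le1$, we have $u\in H^1$ and $Lu\in L^2$. By density, (i) holds for $j=\zeta u$ whenever $\zeta\in H^1$ has compact support. Let $\eta$ be smooth, zero on $[0,1]$ and one on $[2,\infty)$. Then $j_n=j\,\eta(nu)$ is of this form. We have $|jn\eta'(nu)u'|\le C|u'|1_{\{0<u<2/n\}}$, and $j'=0$ a.e.\ on $\{u=0\}$. Hence $j_n\to j$ in $H^1$, and (i) follows by dominated convergence.

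For (ii), test with $\zeta=x\chi(x/n)$, where $\chi\in C_c^\infty$ equals one near zero. Then $\zeta'\to1$ boundedly, so $\int\zeta'uLu\to2E_s(u)$. For $s<1$, differentiating $E_s(u\circ(\mathrm{id}+t\zeta))$ after a change of variables in (\ref{eq:gag}) gives
\[
\int\zeta u'Lu=\frac{c_s}4\iint\frac{(u(x)-u(y))^2}{|x-y|^{1+2s}}\Big[(1+2s)\frac{\zeta(x)-\zeta(y)}{x-y}-\zeta'(x)-\zeta'(y)\Big]dx\,dy .
\]
This tends to $(2s-1)E_s(u)$. For $s=1$ the left side equals $\frac12\int\zeta'(u')^2$, which has the same limit. Adding the two limits proves (ii).
\end{proof}

\subsection{The layer plan}

For $0<s<1$ and $\eps>0$ put
\[
K(z)=c_s(|z|+\eps)^{-1-2s},\qquad L^\eps f(x)=\int K(x-y)(f(x)-f(y))\,dy .
\]
The operator $L^\eps$ is bounded on $L^2$, and its symbol increases to that of $L$ as $\eps\downarrow0$. For a bounded interval $I$ let $\rho_I=1_I/|I|$. Define
\[
k(I,J)=\int\rho_I\,L^\eps\rho_J,
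\]
and let $k_0(I,J)$ be the right side of (\ref{eq:gag}) with $f=\rho_I$ and $g=\rho_J$. For nested intervals, $k_0\in[0,\infty]$.

\begin{lemma}[Two intervals]\label{lem:pair}
Let $I,J$ be bounded open intervals, and let $I^*=(-R_I,R_I)$ and $J^*=(-R_J,R_J)$. Assume that either $\bar I\subset J$ and $R_I\le R_J$, or $\bar I\cap\bar J=\emptyset$. Then
\begin{equation}\label{eq:pair}
-\frac{d}{dt}\Big|_{t=0}k(I+tI^*,J+tJ^*)\ \ge\ (2+2s)\,k(I,J)-k_0(I^*,J^*).
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $\bar I\subset J$. For $\theta\in(0,1)$, let $g_\pm(\theta)$ be the distances from the point at relative position $\theta$ in $I$ to the two ends of $J$. Define $g^*_\pm(\theta)>0$ in the same way from $I^*\subset J^*$. For $x\in J$ we have $L^\eps1_J(x)=\int_{J^c}K(x-y)\,dy$. Therefore
\[
k(I,J)=\sum_\pm\int_0^1h_\pm\,d\theta,\qquad h_\pm=\frac{c_s}{2s}\,\frac{(g_\pm+\eps)^{-2s}}{|J|} .
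\]
At time $t$, the quantities $|J|$ and $g_\pm$ become $|J|+t|J^*|$ and $g_\pm+tg^*_\pm$. Put $\alpha=|J^*|/|J|$ and $\beta_\pm=g_\pm^*/(g_\pm+\eps)$. Then
\[
-\frac{dk}{dt}=\sum_\pm\int_0^1(\alpha+2s\beta_\pm)\,h_\pm\,d\theta,\qquad
k_0(I^*,J^*)=\sum_\pm\int_0^1\alpha^{-1}\beta_\pm^{-2s}\,h_\pm\,d\theta .
\]
The weighted arithmetic--geometric mean inequality gives $\alpha+2s\beta+\alpha^{-1}\beta^{-2s}\ge2+2s$, which proves (\ref{eq:pair}).

Now let $I$ lie to the left of $J$. Let $x_\theta\in I$ and $y_\vartheta\in J$ be the points at relative positions $\theta$ and $\vartheta$. Then $k(I,J)=-\iint K(y_\vartheta-x_\theta)\,d\theta\,d\vartheta<0$, so the right side of (\ref{eq:pair}) is negative. Also
\[
\frac{dk}{dt}=\int_0^1\!\!\int_0^1|K'(y_\vartheta-x_\theta)|\,\big(R_J(2\vartheta-1)-R_I(2\theta-1)\big)\,d\theta\,d\vartheta .
\]
The weight $|K'(y_\vartheta-x_\theta)|$ decreases in $\vartheta$ and increases in $\theta$. Hence $dk/dt\le0$.
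\end{proof}

The {\bf flux} of a plan $\gamma$ with first marginal $u$ is the function $j$ defined by $\int\phi j=\int\phi(x)\,y\,d\gamma(x,y)$ for all $\phi\in C_c(\R)$.

\begin{lemma}[The layer plan]\label{lem:plan}
Let $0<s\le1$ and $u\in\Ptwo\cap H^{1+s}$. Let $v\in\Ptwo\cap H^s$ be even, nonincreasing in $|x|$, and supported in $[-R_0,R_0]$. There is a plan $\gamma$ with marginals $u$ and $v$ whose flux satisfies $j\in H^1$, $|j|\le R_0u$, and
\begin{equation}\label{eq:key}
\int j'Lu\ \ge\ (2+2s)E_s(u)-E_s(v).
\end{equation}
\end{lemma}

\begin{proof}
In the first three steps we assume only that $u$ is a compactly supported probability density in $H^1$.

\emph{Step 1: the plan.} A \emph{chord} at level $a>0$ is a component $I=(l,r)$ of $\{u>a\}$. Define a measure $N$ on chords by
\[
\int F\,dN=\int_0^\infty\sum_{I\text{ at level }a}F(I)\,da .
\]
By the area formula, for $h\ge0$,
\begin{equation}\label{eq:area}
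\int\big(h(l)+h(r)\big)\,dN\le2\int h\,|u'|\,dx .
\end{equation}
In particular $N$ is finite. The measure $d\mu=|I|\,dN$ has mass one, and $u=\int\rho_I\,d\mu$ pointwise.

For $0<a<\max u$ define $b(a)$ by $\int(v-b(a))_+=\int(u-a)_+$. To each chord at level $a$ assign the interval $I^*=(-R_I,R_I)$ that agrees, up to endpoints, with $\{v>b(a)\}$. The map $b$ is increasing, and it carries the measure $|\{u>a\}|\,da$ to $|\{v>b\}|\,db$. Hence $v=\int\rho_{I^*}\,d\mu$. Moreover, any two chords at different levels satisfy the hypothesis of Lemma \ref{lem:pair}, in one order or the other.

Let $Y_I:I\to I^*$ be the increasing affine bijection, and set $\gamma=\int(\mathrm{id},Y_I)_\#\rho_I\,d\mu$. This plan has marginals $u$ and $v$. Its flux is $j=\int Y_I\rho_I\,d\mu$, so $|j|\le R_0u$.

\emph{Step 2: regularity of the flux.} For $g\in C_c^1(\R)$, integration by parts on each chord gives
\begin{equation}\label{eq:T}
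\int jg'=\int T_Ig\,d\mu,\qquad T_Ig=\frac{R_I}{|I|}\Big(g(l)+g(r)-\frac2{|I|}\int_Ig\Big).
\end{equation}
Let $Mg$ be the uncentred maximal function. Then $|I|\,|T_Ig|\le2R_0(Mg(l)+Mg(r))$. By (\ref{eq:area}) and the maximal theorem, $|\int jg'|\le CR_0\|u'\|_2\|g\|_2$. Thus
\begin{equation}\label{eq:H1}
\|j'\|_2\le CR_0\|u'\|_2 .
\end{equation}
By uniform approximation on the support of $u$, we get $-\int j'g=\int T_Ig\,d\mu$ for every continuous $g$.

\emph{Step 3: summation over pairs.} Let $s<1$, and take $g=L^\eps u=\int L^\eps\rho_J\,d\mu(J)$, which is continuous. We have $|T_IL^\eps\rho_J|\le C_\eps/(|I||J|)$ and $N$ is finite, so Fubini's theorem applies:
\[
\int j'L^\eps u=-\frac12\iint\big(T_IL^\eps\rho_J+T_JL^\eps\rho_I\big)\,d\mu(I)\,d\mu(J).
\]
Almost every pair consists of chords at different levels, and such chords have four distinct endpoints. For such a pair the integrand is the derivative of $k(I+tI^*,J+tJ^*)$ at $t=0$. Also $\iint k\,d\mu\,d\mu=\int uL^\eps u$. The intervals $I^*$ are nested, so Tonelli's theorem in (\ref{eq:gag}) gives $\iint k_0(I^*,J^*)\,d\mu\,d\mu=2E_s(v)$. Lemma \ref{lem:pair} now yields
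\begin{equation}\label{eq:keyeps}
\int j'L^\eps u\ \ge\ (1+s)\int uL^\eps u-E_s(v).
\end{equation}

\emph{Step 4: limits.} For general $u$, apply the above to $u_n=(u-\frac1n)_+/\int(u-\frac1n)_+$. These densities have compact support and converge to $u$ in $H^1$ and in $L^1$. Along a subsequence the plans converge narrowly to a plan $\gamma$ with marginals $u$ and $v$. By (\ref{eq:H1}), the fluxes converge weakly in $H^1$ to the flux $j$ of $\gamma$. Inequality (\ref{eq:keyeps}) passes to the limit. For $s<1$ we have $L^\eps u\to Lu$ in $L^2$ as $\eps\downarrow0$, because $u\in H^{2s}$. This proves (\ref{eq:key}).

The plan does not depend on $s$. If $u\in H^2$ and $v\in H^1$, we may therefore let $s\uparrow1$ in (\ref{eq:key}) to obtain the case $s=1$.
\end{proof}

\subsection{The tangent inequality}

\begin{theorem}[Hidden convexity]\label{thm:tangent}
Let $0<s\le1$ and $V''\ge\lambda$. Let $\D(u)<\infty$, and let $\xi$ be the gradient of $\E$ at $u$. For every compactly supported $v\in\Ptwo\cap H^s$ that is even and nonincreasing in $|x|$, there is a plan $\gamma$ with marginals $u$ and $v$ such that
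\[
\E(v)\ \ge\ \E(u)+\int\xi(x)(y-x)\,d\gamma+\frac\lambda2\int|y-x|^2\,d\gamma .
\]
\end{theorem}

\begin{proof}
Take the plan of Lemma \ref{lem:plan}. By Lemma \ref{lem:test} and (\ref{eq:key}),
\[
\int\xi_0(x)(y-x)\,d\gamma=-\int j'Lu+(1+2s)E_s(u)\le E_s(v)-E_s(u).
\]
Add the inequality $V'(x)(y-x)+\frac\lambda2|y-x|^2\le V(y)-V(x)$, integrated against $\gamma$.
\end{proof}

\section{Long-time behaviour for $0<s\le1$}

In Sections 3.1 and 3.2, $V$ is even and $V''\ge\lambda>0$. The direct method gives a minimizer $u_\infty$ of $\E$ on $\Ptwo$. Put $e(u)=\E(u)-\E(u_\infty)$. Since $\E$ is a quadratic functional on a convex set,
\begin{equation}\label{eq:coer}
\tfrac12[u-u_\infty]_s^2\le e(u).
\end{equation}
In particular the minimizer is unique. These facts hold for every $s>0$.

\subsection{The entropy--dissipation inequality}

The passage from a tangent inequality to the next statement is the one used for displacement convex functionals in \cite{Otto,OV}.

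\begin{theorem}[Sharp entropy--dissipation inequality]\label{thm:PL}
For $0<s\le1$ and every $u\in\Ptwo\cap H^s$,
\[
\D(u)\ge2\lambda\,e(u).
\]
If $V=x^2/2$, then $u_\infty=U$, and equality holds for all translates of $U$.
\end{theorem}

\begin{proof}
Symmetric decreasing rearrangement increases neither $E_s$ (see \cite{AL}) nor $\int Vu$. By uniqueness, $u_\infty$ is therefore even and nonincreasing in $|x|$. The densities $v_\delta=(u_\infty-\delta)_+/\int(u_\infty-\delta)_+$ have compact support, and $\limsup_{\delta\to0}\E(v_\delta)\le\E(u_\infty)$. We may assume $\D(u)<\infty$. Since $\xi z+\frac\lambda2z^2\ge-\xi^2/(2\lambda)$, Theorem \ref{thm:tangent} gives
\[
\E(v_\delta)\ge\E(u)-\frac1{2\lambda}\D(u).
\]
Now let $\delta\to0$.

For $V=x^2/2$ we have $\D(U)=0$, so $U=u_\infty$. The translate of $U$ by $h$ has $\D=h^2$ and $e=h^2/2$.
\end{proof}

\subsection{Exponential convergence}

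The {\bf minimizing movement scheme} with step $\tau$ defines $u_n$ as the minimizer over $\Ptwo$ of
\begin{equation}\label{eq:JKO}
w\mapsto\E(w)+\frac1{2\tau}W_2^2(w,u_{n-1}).
\end{equation}
The minimizer exists by the direct method. It is unique because (\ref{eq:JKO}) is strictly convex for linear interpolation. A \emph{minimizing movement} is a pointwise narrow limit of the piecewise constant interpolants along a sequence $\tau\to0$. Such limits exist for every initial datum of finite energy \cite{AGS}.

\begin{lemma}[Regularity of one step]\label{lem:step}
For every $s>0$, the minimizer $u=u_n$ of (\ref{eq:JKO}) belongs to $H^{1+s}$, and
\[
\D(u)\le W_2^2(u,u_{n-1})/\tau^2 .
\]
\end{lemma}

\begin{proof}
Compare $u$ with $w_h=\frac12(u(\cdot+h)+u(\cdot-h))$. We have
\begin{equation}\label{eq:trans}
E_s(u)-E_s(w_h)=\tfrac18[u(\cdot+h)-u(\cdot-h)]_s^2,\qquad\int V(w_h-u)\le\tfrac12\Lambda h^2\int u .
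\end{equation}
Adding an independent displacement $\pm h$ to an optimal plan shows that $W_2^2(w_h,u_{n-1})\le W_2^2(u,u_{n-1})+h^2$. Minimality and $h\to0$ give $[u']_s^2\le\Lambda+1/\tau$.

Next compare $u$ with $(\mathrm{id}+t\zeta)_\#u$, whose distance from $u$ is at most $|t|(\int\zeta^2u)^{1/2}$. This gives $|\delta\E(u;\zeta)|\le\tau^{-1}W_2(u,u_{n-1})(\int\zeta^2u)^{1/2}$.
\end{proof}

\begin{theorem}[Exponential convergence]\label{thm:exp}
Let $0<s\le1$ and $u_0\in\Ptwo\cap H^s$. Then
\begin{equation}\label{eq:disc}
e(u_n)\le(1+\lambda\tau)^{-2}e(u_{n-1}),\qquad|\partial\E|^2(u_0)\ge2\lambda\,e(u_0).
\end{equation}
Every minimizing movement starting from $u_0$ satisfies
\begin{equation}\label{eq:exp}
\tfrac12[u(t)-u_\infty]_s^2\le e(u(t))\le e^{-2\lambda t}e(u_0).
\end{equation}
So does every curve starting from $u_0$ that obeys the energy inequality
\[
\E(u(t))+\int_r^t\mathcal S(u(\sigma))\,d\sigma\le\E(u(r))\qquad\text{for $r=0$ and a.e.\ $r>0$, and all $t>r$,}
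\]
with either $\mathcal S=\D$ or $\mathcal S=|\partial\E|^2$.
\end{theorem}

\begin{proof}
Let $w_\sigma$ be the result of one step of size $\sigma$ from $u_0$. Put $d_\sigma=W_2(w_\sigma,u_0)$ and $f(\sigma)=e(w_\sigma)+d_\sigma^2/(2\sigma)$. By \cite[Section 3.1]{AGS}, $f\le e(u_0)$ is locally Lipschitz, $f'=-d_\sigma^2/(2\sigma^2)$ a.e., and
\[
\tfrac12|\partial\E|^2(u_0)=\limsup_{\sigma\to0}\frac{e(u_0)-f(\sigma)}\sigma .
\]
Lemma \ref{lem:step} and Theorem \ref{thm:PL} give $2\lambda e(w_\sigma)\le d_\sigma^2/\sigma^2$. It follows that $\lambda f\le-(1+\lambda\sigma)f'$, and also that $f\ge(1+\lambda\sigma)e(w_\sigma)$. Thus $(1+\lambda\sigma)f$ is nonincreasing, and
\[
(1+\lambda\tau)\,e(w_\tau)\le f(\tau)\le\frac{e(u_0)}{1+\lambda\tau}.
\]
This proves both parts of (\ref{eq:disc}). For minimizing movements, (\ref{eq:exp}) follows from lower semicontinuity and (\ref{eq:coer}).

For a curve obeying the energy inequality we have $\mathcal S\ge2\lambda e$. For admissible $r$, the energy inequality also gives $e(u(t))\le e(u(\sigma))$ for a.e.\ $\sigma\in(r,t)$. Hence $e(u(t))\le e(u(r))/(1+2\lambda(t-r))$. Iterating over fine partitions by admissible times gives (\ref{eq:exp}).
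\end{proof}

\subsection{Self-similar asymptotics}

From now on $V=x^2/2$, so that $\E$ is the energy in self-similar variables. Write $S_\ell u=\ell^{-1}u(\cdot/\ell)$. The next lemma holds for all $s>0$. For $s=1$, a discrete rescaling of this kind is used in \cite{MMS}.

\begin{lemma}[Rescaling the scheme]\label{lem:resc}
Let $u_n$ be the scheme for $E_s$ with step $\tau$. Define $\ell_0=1$ and $\ell_n>\ell_{n-1}$ by $\ell_n-\ell_{n-1}=\tau\ell_n^{-2-2s}$, and write $u_n=S_{\ell_n}w_n$. Then $w_n$ is obtained from $w_{n-1}$ by one step of the scheme for $\E$, of size $\ell_n/\ell_{n-1}-1\le\tau$.
\end{lemma}

\begin{proof}
Let $a=\ell_n$ and $b=\ell_{n-1}$. Expanding the quadratic cost gives
\[
W_2^2(S_aw,S_bw_{n-1})=ab\,W_2^2(w,w_{n-1})+a(a-b)\int x^2w+\text{const},
\]
where the constant does not depend on $w$. Also $E_s(S_aw)=a^{-1-2s}E_s(w)$. Since $\tau=a^{2+2s}(a-b)$, the functional minimized by $w_n$ is, up to a constant,
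\[
a^{-1-2s}\Big(\E(w)+\frac b{2(a-b)}W_2^2(w,w_{n-1})\Big).\qedhere
\]
\end{proof}

The recursion for $\ell_n$ is the implicit Euler scheme for $\dot\ell=\ell^{-2-2s}$. Hence $\ell_n\to\ell(t)$ as $\tau\to0$ and $n\tau\to t$, with $\ell(t)$ as in (\ref{eq:U}).

\begin{theorem}[Optimal convergence to the Barenblatt profile]\label{thm:self}
Let $0<s\le1$. Let $u(t)$ be any minimizing movement of $E_s$ with $u_0\in\Ptwo\cap H^s$, and write $u(t)=S_{\ell(t)}w(t)$. Then
\[
\tfrac12[w(t)-U]_s^2\le e(w(t))\le\frac{e(u_0)}{\ell(t)^2},\qquad
\|u(t)-S_{\ell(t)}U\|_{L^1}\le\frac{C_s\sqrt{e(u_0)}}{\ell(t)} .
\]
If $u_0$ is a translate of $U$, then the bound on $e$ is an equality and the $L^1$ rate is attained.
\end{theorem}

\begin{proof}
Lemma \ref{lem:resc} and (\ref{eq:disc}) give $e(w_n)\le(\ell_{n-1}/\ell_n)^2e(w_{n-1})$. Thus $e(w_n)\le e(u_0)/\ell_n^2$, and we pass to the limit by lower semicontinuity.

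The function $f=w-U$ has mean zero, and its negative part is supported in $[-R,R]$. Hence $\|f\|_1\le C\|f\|_2\le C\|f\|_1^\theta[f]_s^{1-\theta}$, that is, $\|f\|_1\le C[f]_s$.

Finally, $U$ is fixed by the scheme for $\E$, and the scheme for $E_s$ commutes with translations. So $u_0=U(\cdot-h)$ gives $w(t)=U(\cdot-h/\ell(t))$.
\end{proof}

\section{Higher order equations}

We keep $V=x^2/2$. If $\D(u)=0$, then $S_{\ell(t)}u$ is a weak solution of (\ref{eq:free}). We call $u\in\Ptwo\cap H^{1+s}$ a {\bf profile} if $\D(u)=0$ and $|\partial\E|(u)=0$. The constant curve at a profile is a gradient flow of $\E$, both in the subdifferential sense and as a curve of maximal slope. For $s\le1$, Theorem \ref{thm:PL} shows that $U$ is the only profile.

Call $u$ a {\bf fixed point} if it is fixed by the scheme (\ref{eq:JKO}) for all small $\tau$. A fixed point has zero slope, so it is a profile by Lemma \ref{lem:step}. By Lemma \ref{lem:resc}, $S_{\ell(t)}u$ is then the unique minimizing movement of $E_s$ starting from $u$.

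Masses can be normalized by the scaling
\begin{equation}\label{eq:mass}
u\mapsto m^{2s+2}u(\cdot/m),
\end{equation}
which multiplies the mass by $m^{2s+3}$ and $\E$ by $m^{2s+5}$. We will also use that $\hat U(\omega)$ is a multiple of $|\omega|^{-s-3/2}J_{s+3/2}(R|\omega|)$. Thus
\begin{equation}\label{eq:four}
0<\limsup_{|\omega|\to\infty}|\omega|^{2-s}\,|\widehat{LU}(\omega)|<\infty .
\end{equation}

\subsection{Orders between four and six}

For $1<s<2$ we have $c_s<0$, so disjoint droplets repel each other. This sign is also responsible for the loss of the maximum principle in \cite{AJS}. Here it creates a potential well outside the support of $U$, and the well can hold a satellite droplet.

\begin{lemma}[Satellite droplets]\label{lem:sat}
For $1<s<2$ there are fixed points with disconnected support arbitrarily close to $U$ in $L^\infty$.
\end{lemma}

\begin{proof}
\emph{Step 1: the well.} For $|x|>R$, formula (\ref{eq:disj}) gives
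\[
LU(x)=|c_s|\int U(y)|x-y|^{-1-2s}\,dy>0 .
\]
This is of order $(|x|-R)^{1-s}$ near $\pm R$, so it is unbounded but integrable. The distribution $LU$ has no singular part at $\pm R$, since its Fourier transform tends to zero by (\ref{eq:four}). Put $P=LU+x^2/2-c$. By (\ref{eq:LU}), $P=0$ in $(-R,R)$ and $P>0$ outside $[-R,R]$. Moreover $P\to\infty$ both as $x\downarrow R$ and as $|x|\to\infty$.

Choose $b>R$ close to $R$, and then $\eta>0$ small, so that
\[
P\ge\sigma_0+3\quad\text{on }Z=[b-3\eta,b+3\eta]\subset(R,\infty),\qquad\text{where }\sigma_0=\min_{[b,\infty)}P .
\]
Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=0$ for $x\le b-\eta$ and $\chi=1$ for $x\ge b+\eta$. Then $P-\sigma_0\chi\ge0$ everywhere.

\emph{Step 2: an obstacle problem.} For $\sigma_0<\sigma<\sigma_0+1$, minimize
\[
\G(u)=E_s(u)+\int Wu,\qquad W=\tfrac12x^2-c-\sigma\chi,
\]
over nonnegative $u\in H^s$ with $\int(1+x^2)u<\infty$, without a mass constraint. Expanding the square gives
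\begin{equation}\label{eq:G}
\G(u)-\G(U)=\tfrac12[u-U]_s^2+\int(P-\sigma\chi)\,u .
\end{equation}
By Nash's inequality, $\G$ is coercive uniformly in $\sigma$. So there is a minimizer $u$, and its mass is bounded uniformly in $\sigma$. Since $W''$ is bounded, the comparison (\ref{eq:trans}) gives $u\in H^{1+s}\subset H^2$.

Adding to $U$ a small bump at a point of $[b,\infty)$ where $P=\sigma_0$ lowers $\G$. Hence (\ref{eq:G}) is negative at the minimizer, and so $\int\chi u>0$. Moreover
\[
\tfrac12[u-U]_s^2+\int(P-\sigma_0\chi)\,u\le(\sigma-\sigma_0)\int u .
\]
As $\sigma\downarrow\sigma_0$, it follows that $[u-U]_s\to0$ and that $u\to U$ uniformly and in $L^1$.

\emph{Step 3: a dry gap.} We claim that $u=0$ on $[b-2\eta,b+2\eta]$ when $\sigma$ is close to $\sigma_0$. On any open subinterval of $Z$ where $u>0$, minimality gives $Lu+W=0$, and hence $L(u-U)\le-2$. Test this with a fixed bump and use $[u-U]_s\to0$. We find that $u$ has a zero $z_1\in[b-3\eta,b-2\eta]$ and a zero $z_2\in[b+2\eta,b+3\eta]$.

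Since $u\ge0$ is $C^1$, the derivative $u'$ also vanishes at $z_1$ and $z_2$. So $u_1=u1_{(z_1,z_2)}$ and $u_2=u-u_1$ belong to $H^2$. Also $u_1$ is an $H^2$-limit of nonnegative functions compactly supported in $(z_1,z_2)$, obtained by cutting off near $z_1$ and $z_2$. By (\ref{eq:disj}) and Fatou's lemma,
\[
\langle u_1,u_2\rangle_s\ge|c_s|\int u_1(x)\int_{-R}^R\frac{u(y)}{|x-y|^{1+2s}}\,dy\,dx\ge\int u_1\,(LU-1).
\]
The last step uses that $u$ is uniformly close to $U$. Differentiating $\G(u+tu_1)$ at $t=0$ gives
\[
0=[u_1]_s^2+\langle u_1,u_2\rangle_s+\int Wu_1\ge\int(P-\sigma\chi-1)\,u_1\ge\int u_1 .
\]
Thus $u_1=0$, which proves the claim.

\emph{Step 4: the fixed point.} Normalize the mass of $u$ by (\ref{eq:mass}), with $m\to1$ as $\sigma\downarrow\sigma_0$. The rescaled function minimizes a functional of the same form, and we keep the notation. Now $\chi(x)=\chi(y)$ whenever $u(x)>0$ and $|x-y|<\eta$. For $w\in\Ptwo\cap H^s$ we therefore have
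\[
\E(w)-\E(u)\ge\sigma\int\chi\,(w-u)\ge-\frac\sigma{\eta^2}W_2^2(w,u).
\]
So $u$ is fixed by the scheme for $\tau\le\eta^2/(2\sigma)$. It has mass on both sides of the gap.
\end{proof}

\subsection{The sixth order equation}

For $s=2$ the operator is local, so there is no repulsion at a distance. The satellite leans against the main droplet instead.

\begin{lemma}[Touching droplets]\label{lem:six}
Let $s=2$, $A>0$ and $0<B/A<2-\sqrt3$. Put
\[
q=\frac3{A^2-AB+B^2},\qquad b=\frac A2-\frac{qB^3}6,\qquad z=x-b,
\]
and define
\[
720\,u(x)=\begin{cases}z^2(z+A)^3(qB^3-z),&-A\le z\le0,\\ z^2(B-z)^3(qA^3+z),&0\le z\le B,\\0,&\text{otherwise.}\end{cases}
\]
If $A$ is chosen so that $\int u=1$, then $u$ is a profile.
\end{lemma}

\begin{proof}
The function $u$ is nonnegative and $C^2$, because $720u''=2qA^3B^3$ on both sides of $b$. Hence $u\in H^3$. Since $q(A^3+B^3)=3(A+B)$, both polynomials begin with $-z^6-6bz^5$. So $u^{(5)}=-x$ on both lobes, and $u^{(4)}+x^2/2$ equals a constant $c_-$ on the left lobe and a constant $c_+$ on the right lobe.

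Now integrate by parts on each lobe. The product $\zeta u$ vanishes to second order at the three zeros of $u$, so
\[
\langle(\zeta u)',u\rangle_2=-\int(\zeta u)''u'''=-\int\zeta u\,u^{(5)}=\int x\zeta u .
\]
This shows that $\D(u)=0$.

The jumps of $u'''$ at the two outer ends are positive. The jump at $b$ is
\[
\tfrac1{120}\big(A^3+B^3-3qA^2B^2(A+B)\big),
\]
which is positive because $A^2-4AB+B^2>0$. At both outer ends the interior limit of $u^{(4)}$ is negative, and $b-A<0<b+B$. Hence $x^2/2>c_-$ to the left of the support and $x^2/2>c_+$ to the right of it. Consequently
\[
\nu=u^{(4)}+\tfrac12x^2-c_-1_{\{x<b\}}-c_+1_{\{x>b\}}
\]
is a nonnegative measure with $\int u\,d\nu=0$. By linear convexity, for $w\in\Ptwo\cap H^2$,
\[
\E(w)-\E(u)\ge(c_+-c_-)\int_b^\infty(w-u).
\]
Let $d=W_2(u,w)$. Since $u\le C(x-b)^2$, the mass that an optimal plan carries across $b$ is at most $Cr^3+d^2/r^2$ for any $r>0$. Taking $r=d^{2/5}$ gives $\E(w)-\E(u)\ge-Cd^{6/5}$. So the slope vanishes.
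\end{proof}

\subsection{Orders above six and the critical order}

\begin{lemma}[Loss of minimality]\label{lem:high}
For $s>2$, the profile $U$ does not minimize $\E$.
\end{lemma}

\begin{proof}
Suppose that it does. Let $0\le\phi\in C_c^\infty$, and vary $U$ in the direction $\phi-(\int\phi)U$. By (\ref{eq:LU}), this shows that $LU+x^2/2-c$ is a nonnegative distribution. So $LU$ is a locally finite measure. It is $O(|x|^{-1-2s})$ at infinity, so it is a finite measure and $\widehat{LU}$ is bounded. This contradicts (\ref{eq:four}).
\end{proof}

\begin{theorem}[Failure of universality]\label{thm:fail}
For every $s>1$ there is a profile different from $U$, and no inequality $\D\ge\kappa\,e$ with $\kappa>0$ holds. More precisely:
\begin{enumerate}
\item[(i)] For $1<s<2$, equation (\ref{eq:free}) has infinitely many self-similar minimizing movements of unit mass, and their profiles accumulate at $U$.
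\item[(ii)] For $s=2$ there is a continuum of explicit profiles.
\item[(iii)] For $s>2$, the minimizer of $\E$ gives a self-similar minimizing movement whose profile is not $U$. If $\E(u_0)<\E(U)$, then no minimizing movement of $E_s$ starting from $u_0$ has $U$ as a narrow limit point in self-similar variables.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (i) and (ii) are Lemmas \ref{lem:sat} and \ref{lem:six}. For (iii), the minimizer of $\E$ is a fixed point, and it differs from $U$ by Lemma \ref{lem:high}. By Lemma \ref{lem:resc} and lower semicontinuity, $\E(w(t))\le\E(u_0)$ for all $t$. The same bound holds for every narrow limit point of $w(t)$, so $U$ is not one.

In all three cases $\D$ vanishes at two different densities, and at most one of them minimizes $\E$. This rules out $\D\ge\kappa e$.
\end{proof}

The condition $\E(u_0)<\E(U)$ in (iii) defines a nonempty open set of densities in $H^s\cap L^1((1+x^2)dx)$, which contains smooth positive ones. Combining Theorems \ref{thm:PL}, \ref{thm:exp} and \ref{thm:fail} gives the threshold.

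\begin{corollary}
Let $s>0$ and $V=x^2/2$. The following are equivalent:
\begin{enumerate}
\item[(a)] $s\le1$;
\item[(b)] $\D\ge\kappa(\E-\min\E)$ for some $\kappa>0$;
\item[(c)] no density other than $U$ is a profile;
\item[(d)] every curve of maximal slope of $\E$ with finite initial energy converges to $U$.
\end{enumerate}
When they hold, the best constant in (b) is $\kappa=2$.
\end{corollary}

\noindent{\bf Remarks.} Three questions are not settled here. First, the layer plan is one-dimensional, and we do not know whether Theorem \ref{thm:PL} holds in $\R^d$ for $0<s<1$. Second, evenness of $V$ enters through the symmetry of the target, which is used for disjoint pairs in Lemma \ref{lem:pair}. We do not know whether it can be dropped. Third, for $s=2$ we have shown that the profiles of Lemma \ref{lem:six} are stationary gradient flows, but not that the minimizing movement scheme selects these flows.

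\end{document}
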